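\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\LMP}{\mathsf{LMP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}

\title{Partite Decompositions of Hypergraphs:\\ Second-Order Terms and Growing Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider covers and partitions of a $d$-uniform hypergraph by complete $d$-partite hypergraphs, measured by their total number of vertices. Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux (2025) proved that, for fixed $d$, both have worst-case weight $(1+o(1))\binom nd/\lg n$. We determine the next term and find that the two problems differ. The answer is $\binom nd/(\lg n-\lg\lg n+O(1))$ for covers and $\binom nd/(\lg n-2\lg\lg n+O(1))$ for partitions. Both statements are new already for graphs.

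We also remove the assumption that $d$ is fixed. Whenever $d=o(n)$, both weights are asymptotic to $\binom nd/\lg(n/d)$. For partitions we find the denominator up to an absolute additive constant throughout this range, with the weight spread evenly over the vertices. Finally, we show that the integrality ratio for fractional partitions is $\ee\ln2$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

A biclique with sides of sizes $a$ and $b$ has $ab$ edges, yet it is specified by naming $a+b$ vertices. Lupanov~\cite{Lup} exploited this in 1956 to split any bipartite graph with $n$ vertices per side into bicliques with at most $(1+o(1))n^2/\lg n$ vertices in total.\footnote{We write $\lg$ for the binary logarithm, $\lg^+=\max\{\lg,0\}$, and $\ln^+=\max\{\ln,0\}$.} Chung, Erd\H{o}s, and Spencer~\cite{CES} found the same order of magnitude for general graphs. Erd\H{o}s and Pyber~\cite{EP} showed that no vertex needs to be used more than $O(n/\lg n)$ times, and Csirmaz, Ligeti, and Tardos~\cite{CLT} extended this to $d$-uniform hypergraphs (\emph{$d$-graphs}).

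A \emph{$d$-clique} $Q$ has $d$ disjoint nonempty \emph{parts}, and its edges are all sets with one vertex in each part. It has $|Q|$ vertices and $e(Q)$ edges. The \emph{weight} of a family of $d$-cliques is $\sum|Q|$, and the \emph{load} of a vertex is the number of members containing it. For a $d$-graph $H$, let $\MC_d(H)$ and $\MP_d(H)$ be the least weight of a cover and of a partition of $E(H)$ by $d$-cliques of $H$. Let $\LMP_d(H)$ be the least maximum load of a partition. The maxima over $n$-vertex $d$-graphs are denoted $\MC_d(n)$, $\MP_d(n)$, and $\LMP_d(n)$, so that $\MC_d(n)\le\MP_d(n)\le n\,\LMP_d(n)$. Their common leading term was found recently.

\begin{theorem}[Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS}]\label{thm:kpss}
For fixed $d\ge2$, each of $\MC_d(n)$, $\MP_d(n)$, and $n\,\LMP_d(n)$ is $(1+o(1))\binom nd/\lg n$.
\end{theorem}

The upper bound in~\cite{KPSS} has relative error $O_d(\lg\lg n/\lg n)$, with a constant that grows doubly exponentially in $d^2$. It leaves open whether overlapping cliques help, and it applies only to very slowly growing $d$. Our first result shows that overlaps do help, and by exactly how much.

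\begin{theorem}\label{thm:fixed}
For fixed $d\ge2$,
\[
\MC_d(n)=\frac{\binom nd}{\lg n-\lg\lg n+O_d(1)},
\]
whereas both $\MP_d(n)$ and $n\,\LMP_d(n)$ are
\[
\frac{\binom nd}{\lg n-2\lg\lg n+O_d(1)}.
\]
\end{theorem}

Our second result treats all sublinear uniformities.

\begin{theorem}\label{thm:all}
Let $d\ge2$, let $n/d$ exceed a sufficiently large absolute constant, and put $L=\lg(n/d)$. Then, with absolute implied constants, both $\MP_d(n)$ and $n\,\LMP_d(n)$ are
\[
\frac{\binom nd}{\lg\frac{n}{L(d+L)}+O(1)},
\qquad\text{and}\qquad
\MC_d(n)\ge\frac{\binom nd}{\lg\frac n{dL}+O(1)}.
\]
In particular, all three quantities are $(1+o(1))\binom nd/\lg(n/d)$ whenever $d=o(n)$.
\end{theorem}

The lower bounds in both theorems hold for almost every $d$-graph. For $d=2$, the upper bound for partitions is the one obtained in the proof in~\cite{KPSS}, and our contribution there is its optimality. The bound for covers in Theorem~\ref{thm:all} is tight for fixed $d$ and for $d=\Omega(L)$. We do not settle the second-order term for covers between these ranges.

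Theorem~\ref{thm:all} is proved in Section~\ref{sec:part}. It contains all of Theorem~\ref{thm:fixed} except the upper bound for covers, which is proved in Section~\ref{sec:cover}.

One ingredient of that proof also solves the fractional problem. A \emph{fractional partition} gives nonnegative masses to the $d$-cliques of $H$ so that every edge receives total mass $1$. The load of a vertex is then the mass of the cliques containing it, and $\LMP^*_d(n)$ is defined as before. By~\cite{CLT,KPSS}, the ratio $\LMP_d(n)/\LMP_d^*(n)$ eventually lies between $1$ and $1.89$, and~\cite{KPSS} asks for its limit. Section~\ref{sec:frac} gives the answer.

\begin{theorem}\label{thm:frac}
For fixed $d\ge2$, we have $\LMP_d^*(n)\sim n^{d-1}/(\ee\, d!\ln n)$. Hence the ratio $\LMP_d(n)/\LMP_d^*(n)$ tends to $\ee\ln2\approx1.884$.
\end{theorem}

\section{Optimal partitions in every uniformity}\label{sec:part}

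Write $N=\binom nd$ and $L=\lg(n/d)$. In this section $L$ is large, implied constants are absolute, and asymptotic statements refer to $L\to\infty$. We use the elementary bounds
\[
N\ge2^{dL}\ge n,\qquad \binom n{d-k}\le(2d/n)^kN .
\]
An error $O(1)$ in a denominator of Theorem~\ref{thm:all} amounts to an additive error $O(N/L^2)$.

\subsection{Upper bound}

As in~\cite{CLT,KPSS}, we apply Lupanov's construction inside the links of $(d-2)$-sets. Each resulting clique pays for $d-2$ singleton parts, so for large $d$ we must use few links. The following result makes this possible.

\begin{theorem}[Pikhurko~{\cite[Theorem 1.1]{Pik}}]\label{thm:pik}
For $m\ge k\ge1$, there is a family of at most $\frac7k\binom m{k-1}$ subsets of $[m]$ of size $k-1$ such that every $k$-subset of $[m]$ contains one of them.
\end{theorem}

The case $k=1$ is trivial. To equalize loads, we identify the vertex set with $\Z_n$ and make our choices commute with rotations. Cyclic symmetry serves the same purpose in~\cite{KPSS}, where it acts on $d-1$ vertex classes.

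\begin{lemma}\label{lem:select}
There are families $\mathcal R\subseteq\binom{\Z_n}{d-1}$ and $\mathcal T\subseteq\binom{\Z_n}{d-2}$, possibly empty cyclic intervals $I(X)$ for $X\in\mathcal R\cup\mathcal T$, and vertices $v(R)\in R$ for $R\in\mathcal R$, all compatible with rotations, such that:
\begin{enumerate}
\item the sets $R\cup\{u\}$ with $R\in\mathcal R$ and $u\in I(R)$ are distinct $d$-sets, and each vertex lies in $O(2^{-L}N/n)$ other $d$-sets;
\item for $R\in\mathcal R$, the set $T=R\setminus\{v(R)\}$ belongs to $\mathcal T$, and $I(R)\subseteq I(T)$;
\item $\sum_{T\in\mathcal T}(|I(T)|+L)=O(N/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=2$, take $I(\{v\})=\{v+i:0<i<n/2\}$ and $I(\emptyset)=\Z_n$. Now let $d\ge3$ and $h=\lceil d/2\rceil-1$.

If $|X|>h$, the \emph{profile} of $a\in X$ is the sequence of clockwise distances from $a$ to the next $h$ elements of $X$. Call $X$ \emph{anchored} if a unique element, its \emph{anchor}, has the lexicographically least profile. We then list $X$ clockwise from the anchor and call the first $h+1$ elements its \emph{head}. Deleting an element outside the head preserves the anchor's profile and decreases no other profile. It therefore leaves an anchored set with the same head.

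For anchored $X$, let $I(X)$ consist of the $u\notin X$ for which $X\cup\{u\}$ is anchored with last element $u$. Such a $u$ lies in the gap preceding the anchor of $X$. As $u$ moves clockwise through this gap, its own profile decreases, the anchor's profile is constant, and no other profile decreases. So $I(X)$ is an interval. Also $\sum_{|X|=i}|I(X)|\le\binom n{i+1}$ for every $i>h$.

Let $\mathcal R$ consist of the anchored $(d-1)$-sets. The sets in (1) are exactly the anchored $d$-sets. Any other $d$-set has two elements $a,b$ with equal profiles, where $b$ is at most $\lfloor d/2\rfloor$ places after $a$. The $h$ successors of $b$ do not include $a$, and they are determined one at a time by $a$, $b$, and the remaining elements. Hence there are at most $d^2\binom n{d-h}$ such sets. By symmetry, each vertex lies in at most $d^3(2d/n)^hN/n=O(2^{-L}N/n)$ of them.

For $d=3$, let $v(R)$ be the anchor, and let $\mathcal T$ consist of all singletons, with $I(T)=\Z_n$. For $d\ge4$, put $k=d-h-2=\lfloor d/2\rfloor-1$. For each possible head, place a randomly permuted copy of the family from Theorem~\ref{thm:pik} on the open arc from the end of the head to the anchor. Use rotated copies for rotated heads, and the empty family on arcs with fewer than $k$ points. Let $\mathcal T$ consist of the anchored $(d-2)$-sets whose elements outside the head form a member of the corresponding family.

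Every $R\in\mathcal R$ contains some $T\in\mathcal T$ with the same head. Rotations act freely on $\mathcal R$, so we may choose $T$ compatibly with them. This defines $v(R)$, and the deletion property gives (2). The sum in (3) has expectation at most
\[
\frac7k\left(\binom n{d-1}+L\binom n{d-2}\right)=O(N/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Let $r=\lfloor\lg\frac n{L(d+L)}\rfloor\sim L$. Cut $\Z_n$ into \emph{blocks} of $r$ consecutive vertices, one of which may be shorter. An interval $I$ meets at most $|I|/r+3$ blocks.

Fix $T\in\mathcal T$ and a block $P$. For each $v$ such that $R=T\cup\{v\}\in\mathcal R$ and $v(R)=v$, let
\[
S_v=\{u\in P\cap I(R):R\cup\{u\}\in E(H)\}.
\]
For every nonempty set $S$ that occurs, take the $d$-clique whose parts are $S$, the set $A=\{v:S_v=S\}$, and the singletons of $T$. This gives at most $2^r$ cliques, and none unless $P$ meets $I(T)$. Over all $T$ and $P$, these cliques partition the edges of the form $R\cup\{u\}$ with $u\in I(R)$. Each remaining edge becomes a clique by itself, which adds $O(2^{-L}N/n)$ to each load.

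By symmetry, the number of cliques in which a given vertex belongs to $A$ is at most
\[
\frac1n\sum_{R\in\mathcal R}\left(\frac{|I(R)|}r+3\right)\le\frac N{nr}+O\left(\frac{2^{-L}N}n\right).
\]
At most $|I(T)|+r$ rotations of $I(T)$ meet a given block. So the number of cliques in which the vertex belongs to $T$ or $S$ is at most
\[
\frac{2^r}n\sum_{T\in\mathcal T}\left(d\Big(\frac{|I(T)|}r+3\Big)+|I(T)|+r\right)
=O\left(\frac{2^r(d+r)}{nr}\cdot\frac Nn\right)=O\left(\frac N{nL^2}\right).
\]
Thus $n\,\LMP_d(n)\le N/r+O(N/L^2)$.
\end{proof}

\subsection{Lower bound for covers}

For the rest of this section, $H$ is a uniformly random $d$-graph on $[n]$. We repeatedly use one counting principle. Assign lengths $\lambda$ to a finite set of objects, extend $\lambda$ additively to subsets, and suppose that $\sum2^{-\lambda}\le Z$. Then
\begin{equation}\label{eq:kraft}
\sum_{\F}2^{-\lambda(\F)}=\prod(1+2^{-\lambda})\le2^{2Z}.
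\end{equation}
In particular, at most $2^{z+2Z}$ subsets $\F$ have length at most $z$.

\begin{lemma}\label{lem:shape}
Let $M\ge2$. If a set is partitioned into parts whose sizes have product at most $M$, then at most $M^{1/5}\lg M$ elements lie outside the singletons and the four largest parts. An $s$-set has at most $6^s2^{O(M^{1/4})}$ such partitions.
\end{lemma}

\begin{proof}
At most $\lg M$ parts are not singletons, and the fifth largest has size at most $M^{1/5}$. To specify a partition, label each element as belonging to one of the four largest parts, as a singleton, or as neither. The $t\le M^{1/5}\lg M$ elements of the last kind have at most $t^t$ partitions.
\end{proof}

Call a $d$-clique $Q$ \emph{admissible} if $e(Q)\le3|Q|\lg n$. There are at most $(2n)^s$ cliques with $s$ vertices, so with high probability every clique of $H$ is admissible. By Lemma~\ref{lem:shape} with $M=3s\lg n$, an $s$-set carries at most $7^sn^{0.1}$ admissible cliques. Hence at most $\beta_s:=n^{0.1}(7n)^s/s!$ admissible cliques have $s$ vertices. Give each of them the length
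\[
\lambda(Q)=\lambda_s:=s\lg\frac{1000\,n}{\max\{s,dL\}}-\frac{dL}4.
\]
Splitting the sum at $s=dL$ and using $s!\ge(s/\ee)^s$ for larger $s$, we get
\begin{equation}\label{eq:Z}
\sum_s2^s\beta_s2^{-\lambda_s}\le n^{0.1}\,2^{dL/4}\big(\ee^{0.014dL}+1\big)\le N^{0.4}.
\end{equation}
A cover determines $H$. So by~\eqref{eq:kraft}, with high probability every cover of $H$ has length at least $N-\sqrt N$. Since $\lambda(Q)\le|Q|\lg\frac{1000n}{dL}$, this proves the bound on $\MC_d$ in Theorem~\ref{thm:all}. It also proves the lower bound on $\MP_d$ when $d\ge L$.

\subsection{Lower bound for partitions}

Assume now that $d\le L$, so that $\lg n\le L+\lg L$. Let $\F$ be a partition of $H$ of minimum weight $W$. We must prove that $W\ge N/(\lg(n/L^2)+O(1))$.

The idea is to reveal half of the cliques and describe the rest more cheaply. A clique that shares many vertices with a revealed one is cheap for an obvious reason. Otherwise, edge-disjointness from the revealed cliques rules out most candidates for its largest part.

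For each $d$-clique $Q$, fix a largest part $A(Q)$. The other parts form a $(d-1)$-clique $B(Q)$, and we put $m(Q)=e(B(Q))$. We first show that $m(Q)$ is rarely much smaller than $L$.

\begin{lemma}\label{lem:thin}
With high probability, $\sum_{Q\in\F}|Q|\lg^+(L/m(Q))=O(N/L)$.
\end{lemma}

\begin{proof}
For $1\le i\le i_0:=\lfloor\lg L\rfloor$, let $W_i$ be the weight of the members of $\F$ with $m(Q)\le L/(2i)$. Describe $H$ by the individual edges of these members, each of length $i$, and by the other members, each of length $|Q|\lg(4n)$. Since $e(Q)\le|Q|m(Q)$, the total length is at most $W\lg(4n)-W_iL/2$.

By~\eqref{eq:kraft} with $Z=2^{-i}N+1$, with high probability this length is at least $N-3\cdot2^{-i}N$ for every $i$. Our upper bound gives $W\lg(4n)\le N+O(N\lg L/L)$. Therefore $W_i=O\big((2^{-i}+\lg L/L)N/L\big)$. The sum in the lemma is at most
\[
W+\sum_{i<i_0}W_i\lg(2i+2)+W_{i_0}\lg L=O(N/L).\qedhere
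\]
\end{proof}

For an admissible $Q$, write $s=|Q|$, $m=m(Q)$, and $x=mL/\max\{s,dL\}$. Let $x_0$ be a large absolute constant. Call $Q$ \emph{critical} if
\[
\frac{dL}{4\lg L}\le s\le L^2,\qquad m\ge L^{0.9},\qquad x\ge x_0 .
\]
Every admissible $Q$ satisfies
\begin{equation}\label{eq:target}
\frac{\lambda(Q)}s-\mathbf 1_{[Q\text{ critical}]}\lg x\le\lg\frac n{L^2}+10\lg^+\frac Lm+O(1).
\end{equation}
Indeed, if $Q$ is critical or $x<x_0$, use $\lambda(Q)/s\le\lg(1000nx/(mL))$. If $s>L^2$, the bound is immediate. If $s<dL/(4\lg L)$, the term $-dL/4$ saves $\lg L$ per vertex. If $m<L^{0.9}$, then $\lg L\le10\lg(L/m)$. So our task is to save $\lg x$ bits per vertex on critical cliques.

Let $Q$ be critical and $B=B(Q)$. We have $e(Q)\le4L^3$ and $d=o(s)$, so Lemma~\ref{lem:shape} gives $|A(Q)|\ge s/5$. Hence $x\le m\le17L$, and $|B|\le d+m\le2m$. Put
\[
j=m/\sqrt x,\qquad c=\lceil20\lg x\rceil+3,
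\]
and note that $j\ge d\sqrt x$ and $jL\ge s\sqrt x$.

A \emph{tile} is the empty set or a set $E(B)\cap E(B')$, where $B'$ is a $(d-1)$-clique on at most $j$ vertices of $B$ with $e(B')\le4L^3$. We have $L^{3/4}=O(mx^{-0.15})$. So by Lemma~\ref{lem:shape}, the number of tiles is at most
\[
(2\ee m/j)^j\,6^j\,2^{O(L^{3/4})}\le2^{m/x^{1/8}}.
\]
Call a subset of $E(B)$ \emph{simple} if it is a union of at most $c$ tiles. There are at most $2^{m/2}$ simple sets.

For a $d$-graph $G$ and $v\notin V(B)$, define the \emph{trace}
\[
G[v,B]=\{f\in E(B):f\cup\{v\}\in E(G)\}.
\]
The traces $H[v,B]$ are independent uniformly random subsets of $E(B)$. The probability that at least $k=\lceil nL^{-30}\rceil$ of them are simple is at most $\binom nk2^{-km/2}\le2^{-k}$. There are at most $(4n)^{L^2}$ critical cliques. So with high probability, every critical clique has at most $nL^{-30}$ simple traces. We assume this from now on.

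Let $\F_1$ be a family of at most $N$ cliques. Let $X(B)$ be the set of $v\notin V(B)$ such that $Q'[v,B]=\emptyset$ for all $Q'\in\F_1$. A critical clique $Q$ is \emph{predictable} from $\F_1$ if at least one of the following holds:
\begin{enumerate}
\item[(a)] $Q$ shares more than $j$ vertices with some $Q'\in\F_1$ with $|Q'|\le L^2$;
\item[(b)] $A(Q)\subseteq X(B(Q))$ and $|X(B(Q))|\le nx^{-20}$.
\end{enumerate}

\begin{claim}\label{cl:few}
For given $\F_1$, $s$, and $m$, at most $2^{s+1}\beta_sx^{-4s}$ cliques are predictable.
\end{claim}

\begin{proof}
The fraction of $s$-sets satisfying (a) is at most
\[
n^d(L^4/n)^j\le n^{-j/2}\le2^{-s\sqrt x/2}\le x^{-4s}.
\]
For (b), choose $b=|A(Q)|$, then $B(Q)$, and then $A(Q)$. The number of choices is at most
\[
\sum_{b\ge s/5}\binom n{s-b}7^sn^{0.1}\,\frac{(nx^{-20})^b}{b!}\le2^s\beta_sx^{-4s}.\qedhere
\]
\end{proof}

Put each critical member of $\F$ into $\F_2$ independently with probability $1/2$, and let $\F_1=\F\setminus\F_2$.

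\begin{claim}\label{cl:many}
Each critical $Q\in\F$ lies in $\F_2$ and is predictable from $\F_1$ with probability at least $1/4$.
\end{claim}

\begin{proof}
Condition on $Q\in\F_2$. If another member of $\F$ with at most $L^2$ vertices shares more than $j$ vertices with $Q$, then (a) holds with probability at least $1/2$. Suppose there is no such member, and write $B=B(Q)$. Because $\F$ is a partition, $A(Q)\subseteq X(B)$.

For $v\notin V(Q)$, the trace $H[v,B]$ is the union of the traces $Q'[v,B]$ over $Q'\in\F\setminus\{Q\}$. If $|Q'|\le L^2$, then $Q'[v,B]$ is a tile: intersect the parts of $Q'$ not containing $v$ with $V(B)$. If $|Q'|>L^2$, then $Q'\in\F_1$. So when $H[v,B]$ is not simple, either $v\notin X(B)$ with certainty, or more than $c$ members have a nonempty trace. In both cases $\Pp[v\in X(B)]\le2^{-c}$. Therefore
\[
\E|X(B)|\le s+nL^{-30}+2^{-c}n\le nx^{-20}/4,
\]
and (b) holds with probability at least $1/2$ by Markov's inequality.
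\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:all}]
Given $\F_1$, let $\lambda'(Q)=\lambda(Q)-4s\lg x$ for predictable $Q$, and $\lambda'(Q)=\lambda(Q)$ for other admissible $Q$. Claim~\ref{cl:few} and~\eqref{eq:Z} give $\sum_Q2^{-\lambda'(Q)}\le(1+34L)N^{0.4}\le N^{0.45}$. Applying~\eqref{eq:kraft} twice, we find that the sum of $2^{-\lambda(\F_1)-\lambda'(\F_2)}$ over all pairs of families of admissible cliques with $|\F_1|\le N$ is at most $2^{4N^{0.45}}$.

Hence, with high probability, every such pair with union $H$ satisfies $\lambda(\F_1)+\lambda'(\F_2)\ge N-\sqrt N$. Now average over the random split of $\F$. By Claim~\ref{cl:many}, inequality~\eqref{eq:target}, and Lemma~\ref{lem:thin},
\[
N-\sqrt N\le W\Big(\lg\frac n{L^2}+O(1)\Big)+O(N/L).\qedhere
\]
\end{proof}

\section{Optimal covers}\label{sec:cover}

In this section $d$ is fixed, implied constants may depend on it, and $\ell=\ln n$. The \emph{price} of a biclique $Q$ is $|Q|+d$, which leaves room for adding singleton parts later. The main work is the bipartite case.

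\begin{theorem}\label{thm:bip}
Every bipartite graph $G$ with at most $n$ vertices on each side has a biclique cover of total price at most $n^2\ln2/\ln(n/\ell)+O(n^2/\ell^2)$.
\end{theorem}

In Lupanov's construction, the small side of a biclique lies inside a block and so carries almost no information. This waste forces the large side to have about $\ell^2$ vertices. We instead use overlapping bicliques with typically about $\ell$ vertices on each side, both sides carrying information. A random greedy process selects them, favoring those with unusually many uncovered edges.

\subsection{From random edge sets to covers}

We first show that it suffices to understand the case in which the uncovered edges are independent. Let $\Pp_y$ and $\E_y$ refer to a set $U\subseteq E(G)$ containing each edge independently with probability $y$.

\begin{definition}
A \emph{$y$-scheme} assigns to each biclique $Q$ of $G$ with at most $\ell^3$ edges a nonnegative increasing function $g_Q(U)$, depending only on $U\cap E(Q)$, such that for every edge $e$,
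\begin{gather}
\sum_{Q\ni e}\E_y[g_Q\mid e\in U]\ge1,\label{eq:S1}\\
\sum_{\substack{Q,Q'\ni e\\|E(Q)\cap E(Q')|\ge2}}\E_y[g_Qg_{Q'}\mid e\in U]\le\ell^{-50}.\label{eq:S2}
\end{gather}
The second sum is over ordered pairs, with $Q=Q'$ allowed. The \emph{cost} of the scheme is $\sum_Q(|Q|+d)\E_yg_Q$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $t_1=2\ln\ell$. Suppose that for each $t\in[0,t_1]$ we have an $\ee^{-t}$-scheme of cost $\phi(t)$, whose values are bounded measurable functions of $t$. Then $G$ has a cover of total price at most $(1+\ell^{-13})\int_0^{t_1}\phi+O(n^2/\ell^2)$.
\end{lemma}

\begin{proof}
We define a decreasing continuous-time Markov chain $U_t$ with $U_0=E(G)$. Using the scheme for time $t$, let
\[
X_e=\sum_{Q\ni e}g_Q(U_t),\qquad X_{ef}=\sum_{Q\ni e,f}g_Q(U_t).
\]
Call $e\in U_t$ \emph{regular} if $X_e\ge1-\ell^{-3}$ and $X_{ef}\le\ell^{-20}$ for all $f\ne e$. Each $Q$ is added to the cover at rate $g_Q(U_t)$. When this happens, each regular $e\in E(Q)\cap U_t$ is removed from $U_t$ independently with probability $(1-\ell^{-3})/X_e$. In addition, each $e\in U_t$ is removed and added to the cover by itself, at rate $\ell^{-3}$ if it is regular and at rate $1$ otherwise. Finally, we add the edges of $U_{t_1}$ individually.

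In every state, each remaining edge is removed at rate exactly $1$, and two given edges are removed together at rate at most $\ell^{-20}$. We claim that, with $y=\ee^{-t}$,
\begin{equation}\label{eq:transfer}
\E\,\Phi(U_t)=(1\pm\ell^{-13})\,\E_y\Phi
\end{equation}
for every nonnegative increasing $\Phi$ that depends only on a set $F$ of at most $2\ell^3$ edges.

Put $\delta=2\ell^{-17}$. Each remaining edge of $F$ is removed without any other edge of $F$ at rate at least $1-\delta$. So the probabilities $P_t(F')=\Pp[U_t\cap F=F']$ satisfy
\[
\frac{\mathrm d}{\mathrm dt}P_t(F')\ge-|F'|P_t(F')+(1-\delta)\sum_{e\in F\setminus F'}P_t(F'\cup\{e\}).
\]
The functions $y^{|F'|}\big((1-\delta)(1-y)\big)^{|F\setminus F'|}$ satisfy this with equality and have the same initial values. By induction on $|F\setminus F'|$ they bound $P_t(F')$ from below. This gives the lower bound in~\eqref{eq:transfer}.

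For the upper bound, let $\Phi_s(U)$ be the expectation of $\Phi$ after each edge of $U$ is kept independently with probability $\ee^{-(1-\delta)(t-s)}$. This function is increasing in $U$, and
\[
\partial_s\Phi_s(U)=(1-\delta)\sum_{e\in U\cap F}\big(\Phi_s(U)-\Phi_s(U\setminus\{e\})\big).
\]
Hence $\Phi_s(U_s)$ is a supermartingale on $[0,t]$. With $y'=y\ee^{\delta t}$, we obtain $\E\Phi(U_t)\le\E_{y'}\Phi\le(y'/y)^{|F|}\E_y\Phi$, which proves~\eqref{eq:transfer}.

Now fix $e$, and let $\mu\ge1$ be the sum in~\eqref{eq:S1}. Under $\Pp_y$ conditioned on $e\in U$, functions $g_Q$ and $g_{Q'}$ are independent if $Q$ and $Q'$ share only the edge $e$. Thus~\eqref{eq:S2} gives
\[
\E_y[X_e^2\mid e\in U]\le\mu^2+\ell^{-50},\qquad\sum_{f\ne e}\E_y[X_{ef}^2\mid e\in U]\le\ell^{-47}.
\]
Apply~\eqref{eq:transfer} to the functions $\mathbf 1_{[e\in U]}g_Q$ and $\mathbf 1_{[e\in U]}g_Qg_{Q'}$, noting that $\Pp[e\in U_t]=y$. Conditionally on $e\in U_t$, we get $\E(X_e-\mu)^2=O(\ell^{-13}\mu^2)$ and $\E\sum_{f\neq e}X_{ef}^2=O(\ell^{-47})$. So $e$ is irregular at time $t$ with probability $O(\ell^{-7})$.

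The expected number of edges added individually is therefore $O(t_1n^2\ell^{-3})+n^2\ee^{-t_1}=O(n^2/\ell^2)$. By~\eqref{eq:transfer}, the other bicliques have expected total price at most $(1+\ell^{-13})\int_0^{t_1}\phi$.
\end{proof}

\subsection{Constructing the schemes}

Call the vertices on the two sides \emph{rows} and \emph{columns}, and assume that there are exactly $n$ columns. Row $v$ has a neighborhood $\Gamma(v)$ of size $p_vn$. Rows with $p_v<\ell^{-2}$ can be covered edge by edge within the error term of Theorem~\ref{thm:bip}, so we delete them. Put $\theta_v=\max\{\ln(1/p_v),1/10\}$. For $t\ge0$, let
\[
y=\ee^{-t},\qquad u=\frac{1+y}2,\qquad D=u\ln(1+1/y)-\ln2 .
\]
Here $D$ is the relative entropy of a Bernoulli$(u)$ variable with respect to a Bernoulli$(y)$ variable. The ratio $D/t$ is positive for $t>0$ and has limits $(1-\ln2)/2$ at $0$ and $1/2$ at infinity. Hence $D=\Theta(t)$. Define
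\[
\phi_0(t)=\frac{yn}{u\ln(n/\ell)}\sum_vp_v(\theta_v+D).
\]

\begin{lemma}\label{lem:scheme}
For $\ell^{-1/2}\le t\le t_1$, there is a $y$-scheme of cost at most
\[
\phi_0(t)+O\Big(\frac{n^2}{\ell^2}\,\ee^{-t}(1+t)^2\big(1+\ln^+(1/t)\big)\Big)
\]
that satisfies~\eqref{eq:S2} with $\ell^{-51}$ in place of $\ell^{-50}$. Its values are bounded and measurable in $t$.
\end{lemma}

\begin{proof}
We first build a well-spread fractional cover $\nu$ of $G$. We then tilt it toward bicliques with a fraction $u$ of their edges in $U$, and truncate the tilt to control second moments. The construction is explicit, which gives the last assertion. The constants $C_1,\dots,C_4$ are sufficiently large and are chosen in this order.

\medskip\noindent\textbf{Parameters.}
Divide the rows into classes according to $k=\lceil10\theta_v/D\rceil$. There are at most $\ell$ classes, and we treat each separately. For class $k$, put
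\[
\theta=\frac{kD}{10},\quad R=\ell\Big(1+\frac1t\Big),\quad\Lambda=\ln\frac n{C_1R},\quad a=\Big\lfloor\frac\Lambda{\theta+D/2}\Big\rfloor,\quad h=aD .
\]
Since $1/10\le\theta=O(\ln\ell)$, we have
\[
\Lambda\sim\ell,\qquad a=\Theta\Big(\frac\ell{\theta+t}\Big),\qquad R=o(a\Lambda),\qquad(1+t)\ell^{1/3}\le h\le2\Lambda .
\]

\medskip\noindent\textbf{The fractional cover.}
For a row $v$ of the class, let
\[
\pi_v=p_v\binom na\Big/\binom{p_vn}a\le2\ee^{a\theta_v},\qquad\mu_v=\frac{n\pi_v}{a\binom na}.
\]
Throughout, $S$ denotes an $a$-set of columns. For $\emptyset\ne I\subseteq\Gamma(v)$,
\begin{equation}\label{eq:cols}
\sum_{S:\,I\subseteq S\subseteq\Gamma(v)}\mu_v\le\Big(\frac a{p_vn}\Big)^{|I|-1}\le\ee^{-(|I|-1)(\Lambda-\theta)},
\end{equation}
with equality when $|I|=1$.

Let $C(S)$ be the set of rows of the class adjacent to all of $S$, and let $\Pi(S)=\sum_{v\in C(S)}\pi_v$. Discard $S$ if $\Pi(S)<n\ell^{-5}$. Otherwise, for $v\in C(S)$, put
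\[
\zeta=\ln^+\frac n{\Pi(S)},\qquad Y_v=\Lambda-a\theta_v-\zeta,\qquad\gamma_v=h-Y_v.
\]
These numbers depend on $S$. Since $h/2\le\Lambda-a\theta_v\le0.6h+O(\ln\ell)$ and $\zeta\le5\ln\ell$, both $Y_v$ and $\gamma_v$ lie in $[h/3,2h/3]$. Let $\bar\gamma$ be the average of $\gamma_v$ over $C(S)$ with weights $\pi_v$, and set
\[
b=b(S)=\big\lfloor(a\Lambda-C_3R)/\bar\gamma\big\rfloor .
\]
Then $\Lambda\le bD\le3\Lambda$. In particular $\max\{a,2b\}\le C_1R$, $ab\le\ell^3$, and $q_v:=b\pi_v/\Pi(S)\le\ee^{-Y_v}$.

Represent the rows of $C(S)$, in increasing order of $\gamma_v$, by consecutive intervals of lengths $q_v$ filling $[0,b]$. Choose independently a uniform point in each of $[0,1],\dots,[b-1,b]$, and let $A$ be the set of rows hit. The value of $\gamma$ at each point but the last is at most its average over the next unit interval. Hence
\begin{equation}\label{eq:budget}
\sum_{v\in A}\gamma_v\le b\bar\gamma+h/3\le a\Lambda-(C_3-1)R .
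\end{equation}
For $|A|=b$, give the biclique $(S,A)$ the mass
\[
\nu(S,A)=\frac{n\,\Pi(S)}{ab\binom na}\,\Pp[A\text{ is chosen}].
\]
For $v\in J\subseteq C(S)$, we then have
\begin{equation}\label{eq:rows}
\sum_{A\supseteq J}\nu(S,A)\le\mu_v\prod_{v'\in J\setminus\{v\}}\ee^{-Y_{v'}}.
\end{equation}
Given any one of the points, some row is hit twice with probability at most $b^2\ee^{-h/3}\le1/a$. So for $J=\{v\}$ the left side of~\eqref{eq:rows} is at least $(1-1/a)\mu_v$. By~\eqref{eq:cols}, each edge $e$ of the class satisfies
\begin{equation}\label{eq:deg}
(1-1/a)(1-\eta_e)\le\sum_{Q\ni e}\nu(Q)\le1 .
\end{equation}
Here $\eta_e$ is the contribution of discarded sets to~\eqref{eq:cols}, and $\sum_e\eta_e\le n^2\ell^{-5}$.

\medskip\noindent\textbf{The tilt.}
For an edge set $F$, let
\[
w(F)=\prod_{e\in F}\tfrac12\big(1+\mathbf 1_{[e\in U]}/y\big).
\]
This increasing function of $U$ is the density of $\Pp_u$ with respect to $\Pp_y$ on $F$. Fix $Q=(S,A)$ with $\nu(Q)>0$. For $I\subseteq S$ and $J\subseteq A$ of sizes $i,j$ with $ij\ge2$, put $\sigma=(i-1)\Lambda+(j-1)h\ge h/2$. Define a cap $M_Q(I,J)$ by
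\[
\ln M_Q(I,J)=\begin{cases}\sigma/10&\text{if }i\le a/100,\\ i\Lambda+\sum_{v\in J}Y_v-C_2R&\text{otherwise.}\end{cases}
\]

\begin{claim}\label{cl:caps}
With $\Pp_u$-probability at least $1/2$, we have $w(I\times J)\le M_Q(I,J)$ for all such $I,J$.
\end{claim}

\begin{proof}
The variable $\xi(F)=\ln w(F)-D|F|$ is a sum of independent centered terms, each bounded by $1+t$ in absolute value and of variance $O(D(1+t))$. By Bernstein's inequality,
\[
\Pp_u\big[|\xi(F)|>z/100\big]\le2\ee^{-\Omega(z/(1+t))}\qquad\text{whenever }z\ge D|F|/3.
\]
There are at most $\ell^{2(i+j)}$ pairs $I,J$ of sizes $i,j$. So with probability $1-o(1)$,
\[
|\xi(I\times J)|\le\frac{(i-1)\Lambda+jh}{100},\qquad|\xi(\{c\}\times A)|\le\frac\Lambda{100},\qquad|\xi(S\times\{v\})|\le\frac h{100}
\]
for all nonempty $I,J$, all $c\in S$, and all $v\in A$. The variance of $\xi(S\times A)$ is $O(abD(1+t))=O(\ell^2)$. Thus $\xi(S\times A)\le C'\ell$ with probability at least $3/4$, for an absolute constant $C'$. Assume all these bounds.

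If $i\le a/100$, then $ijD\le jh/100$, and so $\ln w(I\times J)\le(\sigma+h)/50\le\sigma/10$.

Otherwise, put $\alpha=i/a$, $\beta=j/b$, and $\kappa=\min\{\alpha+\beta,\,2-\alpha-\beta\}$. We have
\[
\xi(I\times J)\le C'\ell+bh\kappa/50 .
\]
When $\alpha+\beta\le1$, this follows directly, as $a\Lambda\le bh$. When $\alpha+\beta>1$, it follows from
\[
\xi(I\times J)=\xi(S\times A)-\xi(\bar I\times A)-\xi(S\times\bar J)+\xi(\bar I\times\bar J),
\]
where $\bar I=S\setminus I$ and $\bar J=A\setminus J$. On the other hand, \eqref{eq:budget} gives
\begin{align*}
i\Lambda+\sum_{v\in J}Y_v-ijD
&=\alpha\Big(a\Lambda-\sum_{v\in J}\gamma_v\Big)+(1-\alpha)\sum_{v\in J}Y_v\\
&\ge\alpha(C_3-1)R+\frac{bh}3(\alpha+\beta-2\alpha\beta)\ge\frac{(C_3-1)R}{100}+\frac{bh\kappa}6 .
\end{align*}
The claim follows once $C_3\ge100(C_2+C')+1$.
\end{proof}

We impose the caps gradually, so that no single edge has much influence. Let $\Xi$ be the maximum of $\ln\big(w(I\times J)/M_Q(I,J)\big)$ over all $I,J$ with $ij\ge2$, and put
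\[
\psi(x)=\frac{100}h\int_0^{h/100}\min\{1,\ee^{z-x}\}\,\mathrm dz,\qquad\hat g_Q=w(E(Q))\,\psi(\Xi).
\]
Equivalently, $\hat g_Q$ is the average over $z\in[0,h/100]$ of
\begin{equation}\label{eq:min}
\min\Big\{w(E(Q)),\ \min_{I,J}\ \ee^zM_Q(I,J)\,w\big(E(Q)\setminus(I\times J)\big)\Big\},
\end{equation}
so it is increasing in $U$. By Claim~\ref{cl:caps}, $Z_Q:=\E_y\hat g_Q=\E_u\psi(\Xi)\ge1/2$.

The function $\psi$ is $(100/h)$-Lipschitz, and changing one edge changes $\Xi$ by at most $1+t$. Since $(1-u)(1+t)/h=O(1/a)$, every $e\in E(Q)$ satisfies
\[
\E_y[\hat g_Q\mid e\in U]=\frac uy\,\E_u[\psi(\Xi)\mid e\in U]=\frac uy\big(Z_Q+O(1/a)\big).
\]
Define
\[
g_Q=\Big(1+\frac{C_4}a\Big)\frac yu\,\nu(Q)\,\frac{\hat g_Q}{Z_Q}.
\]
Give each single-edge biclique $e$ the constant function $\eta_e$, and all other bicliques the function $0$. By~\eqref{eq:deg}, condition~\eqref{eq:S1} holds, and the sum in it is at most $3$.

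\medskip\noindent\textbf{The second moment.}
Fix an edge $e$ in row $v$ and a biclique $Q\ni e$ with $\nu(Q)>0$. Suppose that $E(Q)\cap E(Q')=I\times J$ contains $e$ and another edge. By~\eqref{eq:min}, whatever $U\cap E(Q)$ is, the conditional expectation of $g_{Q'}$ is at most $4\ee^{h/100}\nu(Q')M_{Q'}(I,J)$. We bound the sum of $\nu(Q')M_{Q'}(I,J)$ over all $Q'$ containing $I\times J$, applying~\eqref{eq:rows} for each column set of $Q'$ and then~\eqref{eq:cols}.

If $i\le a/100$, this sum is at most $\ee^{-\sigma/3+\sigma/10}$. At most $\ell^{2(i+j-2)}=\ee^{o(\sigma)}$ rectangles of $Q$ with these side lengths contain $e$. Together, all rectangles with $i\le a/100$ contribute at most $\ell^3\ee^{-h/10}$.

If $i>a/100$, the terms $Y_{v'}$ with $v'\ne v$ cancel, and the sum is at most $\ee^{\Lambda+a\theta+h-C_2R}\le\ee^{4\ell-C_2R}$. There are at most $2^{a+b}\le\ee^{2C_1R}$ rectangles. For $C_2\ge2C_1+6$, they contribute at most $\ee^{-2\ell}$.

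Therefore the sum in~\eqref{eq:S2} is at most $12\ee^{h/100}(\ell^3\ee^{-h/10}+\ee^{-2\ell})\le\ell^{-51}$.

\medskip\noindent\textbf{The cost.}
The definition of $b$ and the bound $b\ge\Lambda/D$ give
\[
\Lambda\cdot\frac{a+b+d}b\le\Lambda+\bar\gamma+O(1+t).
\]
Also $\Lambda+\gamma_v=a(\theta_v+D)+\zeta$ and $\Pi(S)\zeta\le4\Pi(S)\ln k+n/k^4$. The average of $\pi_v\mathbf 1_{[v\in C(S)]}$ over all $S$ is $p_v$. So, apart from the single edges, class $k$ costs at most
\[
\Big(1+\frac{C_4}a\Big)\frac{yn}{u\Lambda}\left(\sum_{v\text{ in class }k}p_v\Big(\theta_v+D+\frac{O(1+t+\ln k)}a\Big)+\frac n{ak^4}\right).
\]
Now sum over $k$, using $p_v\theta_v^2=O(1)$ and
\begin{gather*}
\frac1a=O\Big(\frac{\theta_v+t}\ell\Big)=O\Big(\frac{kt}\ell\Big),\qquad\ln k=O\big(1+\theta_v+\ln^+(1/t)\big),\\
\frac1\Lambda=\frac1{\ln(n/\ell)}+O\Big(\frac{1+\ln^+(1/t)}{\ell^2}\Big).
\end{gather*}
This gives the stated bound. The single edges add only $O(n^2\ell^{-4})=O(n^2\ell^{-2}\ee^{-t})$.
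\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $t_0=\ell^{-1/2}$. For $t\ge t_0$, use the schemes of Lemma~\ref{lem:scheme}. For $t<t_0$, take the scheme $(g_Q)$ for $t_0$ and use the functions $\ee^{t_0}\E[g_Q(\tilde U)\mid U]$, where $\tilde U$ keeps each edge of $U$ independently with probability $\ee^{t-t_0}$. These functions are increasing and satisfy~\eqref{eq:S1}. By Harris's inequality,
\[
\E[g_Q(\tilde U)\mid U]\;\E[g_{Q'}(\tilde U)\mid U]\le\E[g_Q(\tilde U)g_{Q'}(\tilde U)\mid U].
\]
Together with monotonicity, this shows that the sum in~\eqref{eq:S2} grows by a factor of at most $\ee^{2t_0}$. So we have an $\ee^{-t}$-scheme of cost $\ee^{t_0}\phi(t_0)$.

On $[0,1]$, both $\phi_0$ and its derivative are $O(n^2/\ell)$. The interval $[0,t_0]$ therefore costs at most $\int_0^{t_0}\phi_0+O(n^2/\ell^2)$. The error term in Lemma~\ref{lem:scheme} also integrates to $O(n^2/\ell^2)$. Finally,
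\[
\int_0^\infty\frac yu(\theta_v+D)\,\mathrm dt
=\int_0^1\Big(\frac{2(\theta_v-\ln2)}{1+y}+\ln\Big(1+\frac1y\Big)\Big)\mathrm dy
=2(1+\theta_v-\ln2)\ln2 .
\]
We have $2p_v(1+\theta_v-\ln2)\le1$ for every row. If $\theta_v=1/10$, this holds numerically. Otherwise it is the inequality $z(1-\ln z)\le1$ with $z=2p_v$. Thus $\int_0^\infty\phi_0\le n^2\ln2/\ln(n/\ell)$, and Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{Generalization to hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Only the upper bound on $\MC_d(n)$ remains. Put $\Delta=\lg n-\lg\lg n$. A bipartite graph with at most $k\le n$ vertices per side has a cover of total price at most
\[
k^2/\Delta+O(k^{3/2}n^{1/2}/\ell^2).
\]
For $k\le\sqrt n$, use single edges. For $k>\sqrt n$, Theorem~\ref{thm:bip} gives the error $O(k^2\ln(2n/k)/\ell^2)$.

Given a graph on $k\le n$ vertices, halve its vertex set recursively. Level $i$ produces at most $2^i$ bipartite graphs with sides of size $O(n/2^i)$, whose errors add up to $O(2^{-i/2}n^2/\ell^2)$. Unequal halves cost $O(n\ell)$ overall. So the graph has a cover of total price at most $\binom k2/\Delta+O(n^2/\ell^2)$.

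Now we pass to links, as in~\cite{KPSS}. Order the vertices of $H$. For each $(d-2)$-set $T$, cover the link graph of $T$ on the $k_T$ vertices that come after all of $T$, and add the vertices of $T$ as singleton parts. The weight of each resulting $d$-clique is at most the price of its biclique. Since $\sum_T\binom{k_T}2=\binom nd$, the total weight is at most $\binom nd/\Delta+O(n^d/\ell^2)$.
\end{proof}

\section{Fractional partitions}\label{sec:frac}

The equality case of~\eqref{eq:cols} yields an optimal fractional partition, once $a$ is allowed to depend on the degree.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The lower bound is due to Csirmaz, Ligeti, and Tardos~\cite{CLT}, and we include the short argument. Let $H$ have independent edges of probability $1/\ee$. As there are at most $(2n)^s$ cliques on $s$ vertices, with high probability all cliques of $H$ satisfy $e(Q)\le|Q|\ln(n\ell)$. The loads in any fractional partition then add up to at least $e(H)/\ln(n\ell)\sim\binom nd/(\ee\ell)$.

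For the upper bound, first consider a graph on $n$ vertices, with $\Gamma(v)$, $p_v$, and $\theta_v$ as before. Let $a_v=\lfloor(\ell-\sqrt\ell)/\theta_v\rfloor$ if $p_v\ge\ell^{-2}$, and $a_v=1$ if $0<p_v<\ell^{-2}$. Define $\pi_v$ as before with $a=a_v$, so that $\pi_v\le2n\ee^{-\sqrt\ell}$. For every $a\le10\ell$, every $a$-set $S$, and every real $z>0$, give mass $\frac na\binom na^{-1}\mathrm dz$ to the biclique
\[
\big(S,\ \{v:a_v=a,\ S\subseteq\Gamma(v),\ \pi_v>z\}\big),
\]
provided its second side is nonempty. Each orientation of each edge receives mass exactly $1$. A vertex $v$ lies on the second side with mass $p_vn/a_v\le(1+o(1))n/(\ee\ell)$, because $p_v\theta_v\le1/\ee$. It lies on the first side with mass at most $20\ell n\ee^{-\sqrt\ell}=o(n/\ell)$. In particular, the total mass is $o(n^2/\ell)$.

Apply this to the full link graph of every $(d-2)$-set $T$, add the vertices of $T$ as singleton parts, and divide all masses by $d(d-1)$. The result is a fractional partition of $H$. The added singletons contribute $o(n^{d-1}/\ell)$ to each load, so every load is at most
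\[
\frac{1+o(1)}{d(d-1)}\binom n{d-2}\frac n{\ee\ell}\sim\frac{n^{d-1}}{\ee\,d!\ln n}.
\]
The value of the ratio follows from Theorem~\ref{thm:kpss}.
\end{proof}

\section{Related work}

Biclique covers and partitions correspond to depth-two circuits with OR gates and with addition gates, respectively~\cite{JS}. Second-order estimates for other classes of circuits were developed by Lozhkin under the name of high-accuracy bounds~\cite{Loz}. Our lower bound for covers is a refined counting argument of the usual kind. The idea that edge-disjointness lowers the entropy of a family of large cliques was used by Acan and Kahn~\cite{AK} to bound clique packings in random graphs.

Lemma~\ref{lem:round} belongs to the tradition of R\"odl's nibble~\cite{Rod} and its continuous-time form~\cite{Spe}. Frieze and Reed~\cite{FR} and Guo, Patton, and Warnke~\cite{GPW} used such methods with cliques of logarithmic size in random graphs. Equalizing removal probabilities is a standard device there. Tracking the approximate independence of small sets also appears in the covering theorem of Ford, Green, Konyagin, Maynard, and Tao~\cite{FGKMT}. Our process enforces this independence in every state, so the concentration errors at one time do not affect later times.

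\section{Further directions}

The following questions are not settled by our arguments.
\begin{itemize}
\item Is the lower bound on $\MC_d(n)$ in Theorem~\ref{thm:all} also tight when $1\ll d\ll\lg n$?
\item Can the covers of Theorem~\ref{thm:fixed} be found in polynomial time? Can their weight be spread evenly over the vertices with the same precision?
\item Do the bounded terms in the denominators of Theorem~\ref{thm:fixed} converge? For partitions, the rounding of the block size suggests that they might oscillate.
\end{itemize}

\end{document}
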